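\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{natbib}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Vperf}{V^{\mathrm P}}
\newcommand{\Vbar}{\overline V}
\newcommand{\Jbar}{\overline J}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title{Optimal Grading: Absolute Standards from Ranks Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a designer who has a fixed vector of prizes, faces contestants with
private and possibly asymmetric abilities, and can rank their work but cannot
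measure it. With a single task, this limitation can cost her almost all of the
effort that performance-contingent grading elicits. We show that the loss
disappears when she has a bank of tasks and can communicate privately with at
least three contestants. With $K\geq6L$ tasks, $L+1$ distinct prize values, and
abilities in $[a,b]$, we construct a contest that consults at most $3L$
rankings, assigns every prize, and has a unique equilibrium outcome. Its
expected total effort is within a factor $1+450Lb/(aK)$ of the
performance-contingent optimum. A ladder of small all-pay auctions leads
contestants to produce a standard of known height, and a syllabus multiplies
that standard into an effort requirement. For a single prize, the order
$b/(aK)$ cannot be improved by any rank-only contest. With two contestants and
no interim feedback, half of the optimum can be lost however many tasks there
are.
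\end{abstract}

\section{Introduction}\label{sec:introduction}

An examiner can often tell which of two answers is better when she cannot say
how good either one is. Promotion committees, prize juries, and referees are in
the same position. Yet the instruments that contest theory recommends are
largely cardinal. A passing mark, an effort bracket, a reserve, and a handicap
all refer to a scale on which performance is measured. How much does a designer
lose if she has no such scale?

The literature on grading has treated the two kinds of information as separate
design problems. \citet{MoldovanuSelaShi2007} and \citet{Goel2025} study how to
partition ranks into grades. \citet{LiuLu2026} solve both problems for an
arbitrary fixed prize vector and an arbitrary common ability distribution.
Under rank-only information, their designer irons rank coefficients and pools
adjacent ranks. Under performance information, she irons virtual ability and
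implements the result with effort brackets and a failing grade. These
instruments are unavailable in their rank-only regime, and we show below that
the resulting loss can be an arbitrarily large share of total effort.

That comparison holds the format of the rank-only contest fixed: there is one
task and no communication. It leaves open whether the loss is due to ordinal
information itself. There is a good reason to expect that it is. Rankings do
not change when all efforts are halved, so a designer who sees only rankings
cannot detect a common fall in effort. She might reward contestants for keeping
up with one another, but such a scheme tends to support many common levels of
effort, including zero. To rely on a standard, she needs its height to be the
same in every equilibrium, although she can never observe that height.

This paper shows that she can obtain such a standard. We keep the preferences
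and fixed prizes of \citet{LiuLu2026} and allow ability distributions to differ
across contestants. Effort can be spread over $K$ tasks, such as the questions
in a question bank, and the designer can exchange private messages with the
contestants. She observes nothing about effort except its ranking on each task.

Our first result is that ranks are then enough. Let $\Vperf$ be the largest
expected total effort attainable when effort is perfectly observed. Suppose
that there are at least three contestants, that abilities lie in $[a,b]$, and
that the prizes take $L+1$ distinct values. For every $K\geq6L$ we construct a
rank-only contest with a unique equilibrium outcome and expected total effort
at least
\[
\frac{\Vperf}{1+450\,L\,(b/a)/K}.
\]
Uniqueness holds among all Bayesian Nash equilibria, including mixed and
asymmetric ones. No regularity of the distributions is needed, and the number
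of contestants can stay at three. The designer consults at most $3L$ rankings,
however large $K$ is. If prizes may be withheld, the same construction
approximates the optimal auction of \citet{Myerson1981}, including its
reserves and its bias among bidders.

The construction has three parts. A \emph{ladder} of small all-pay auctions
determines the scale. The unique equilibrium of a two-player auction has a
known highest effort, and a contestant who is paid enough to beat a participant
in that auction chooses exactly that effort. Stacking such auctions produces a
standard of the desired height at little cost. A \emph{syllabus} then
multiplies the standard. A contestant who knows only that he will be examined
on one of $m$ tasks must meet the standard on all $m$ to be sure of passing.
Finally, an \emph{exchange rule} demotes those who fail. Every prize must be
assigned, so one contestant's failure is another's gain. The rule ensures that
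the contestant who sets a standard never gains from raising it.

Our second set of results shows that the main features of this theorem are
necessary. For a single prize, the worst-case ratio of $\Vperf$ to the best
rank-only effort is $1+\Theta\bigl((b/a)/K\bigr)$. The lower bound applies to
every rank-only contest, even with interim feedback and with the equilibrium
chosen in the designer's favor. For any prize vector and identically
distributed abilities, order $b/a$ tasks may be needed to secure a fixed share
of $\Vperf$. With two contestants and no feedback, the contestants always bear
the same expected cost, and half of $\Vperf$ can be lost for every $K$. Thus,
with three or more contestants, the value of performance information is
governed by the spread of abilities relative to the number of tasks.

\paragraph{Related literature.}

Our model descends from the contests of
\citet{MoldovanuSela2001,MoldovanuSela2006}, and the closest paper is
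\citet{LiuLu2026}. The optimal contests of \citet{Zhang2024} and the coarse
ranking contests of \citet{LiQiu2023} are designed with numerical performance
in hand. \citet{DubeyGeanakoplos2010} find that absolute grading outperforms
grading on a curve, and \citet{DrugovRyvkinZhang2024} study the optimal
standard in a noisy tournament. \citet{LetinaLiuNetzer2023} give conditions
under which contests remain optimal when effort is observed imperfectly and
costs are commonly known. Ranks are known to perform well when the field is
large \citep{GreenStokey1983,OlszewskiSiegel2020}, and
\citet{ChawlaHartlineNekipelov2014} give constant-factor guarantees for
rank-based auctions. We are not aware of an earlier result that recovers the
cardinal optimum from rankings for a fixed number of privately informed
contestants.

Several ingredients are borrowed. \citet{Rahman2012} uses secret
recommendations to give monitors incentives. \citet{Lazear2006} and
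\citet{EdererHoldenMeyer2018} study the effects of concealing what will be
tested. The induction along our ladder is a contagion argument in the tradition
of \citet{Rubinstein1989}. Related arguments give unique implementation in
\citet{Winter2004}, \citet{HalacLipnowskiRappoport2021}, and, with peer
monitoring, \citet{IchihashiLiZou2026}. Our use of a rare lottery to make
truthful reporting strict follows \citet{AbreuMatsushima1992}, and the
requirement that evaluators not affect their own rewards is the impartiality of
\citet{deClippelMoulinTideman2008}. The two-player auction is that of
\citet{AmannLeininger1996}; see \citet{Pavlov2023} for its robustness to
communication. The new step is to use the equilibrium of that auction as a unit
of measurement.

Section~\ref{sec:model} sets out the model.
Section~\ref{sec:construction} constructs the contest and states the main
theorem. Section~\ref{sec:limits} establishes the limits of rank information,
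and Section~\ref{sec:conclusion} concludes. Proofs are collected in the
Appendix.

\section{Model}\label{sec:model}

\subsection{Contestants, tasks, and fixed prizes}

There are $N\geq2$ risk-neutral contestants with independent, privately known
abilities. The ability $t_i$ of contestant $i$ has distribution $F_i$, with a
continuous and strictly positive density on $[a_i,b_i]\subseteq[a,b]$, where
$a>0$. We call $\rho=b/a$ the \emph{spread} of abilities. There are $K$ tasks.
Contestant $i$ exerts effort $e_{is}\geq0$ on task $s$, and his total effort is
$e_i=\sum_se_{is}$. His payoff is the value of his prize minus $e_i/t_i$. The
designer maximizes $\E[\sum_ie_i]$.

The prizes are $v_1\geq\cdots\geq v_N$, not all equal, and each contestant must
receive exactly one of them. A common shift of the prizes does not affect
incentives, so we set $v_N=0$. Let $d_k=v_k-v_{k+1}$. An index $k<N$ with
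$d_k>0$ is a \emph{layer}, and $L$ is the number of layers. Prize $v_j$ is the
sum of $d_k$ over the layers $k\geq j$.

\subsection{Regime P: performance information}

When effort is observable, its division among tasks is immaterial. Let $\Vperf$
be the largest expected total effort of a Bayesian incentive-compatible direct
mechanism that gives every type nonnegative utility. Let $\Jbar_i(t)$ be ironed
virtual ability: the right derivative, at $x=F_i(t)$, of the greatest convex
minorant of $a_i-(1-x)F_i^{-1}(x)$ on $[0,1]$. It is nondecreasing in $t$.

\begin{lemma}[Performance benchmark]\label{lem:benchmark}
Order the contestants by $\Jbar_i(t_i)$, break ties by index, and assign the
prizes assortatively. Let $Q_i$ be the resulting interim expected prize, which
is nonnegative and nondecreasing. Then
\begin{equation}\label{eq:benchmark}
\Vperf=\sum_{i=1}^N\E\left[t_iQ_i(t_i)-\int_{a_i}^{t_i}Q_i(z)\dd z\right].
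\end{equation}
\end{lemma}

This is the ironing argument of \citet{Myerson1981}, applied after multiplying
payoffs by $t_i$. Expected effort is at most
$\E[\sum_i\Jbar_i(t_i)\,\mathrm{prize}_i]$. The stated rule maximizes this sum
pointwise, and it attains the bound because it depends on $t_i$ only through
$\Jbar_i(t_i)$. For identical distributions, $\Vperf$ is the value in Theorem~2
of \citet{LiuLu2026}.

\subsection{Regime R: rank-only information}

A \emph{$K$-task rank-only contest} runs for finitely many dates. At each date
the designer may send private messages, receive private reports, and call on
contestants to perform tasks. Each contestant performs each task once. The
designer observes only the order of the efforts exerted so far on each task. A
contestant observes only his ability, his own actions, and his messages. At the
end, the designer assigns the prizes. She commits to all of her rules, which
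may be random. A contest has \emph{no feedback} if its messages and its
schedule do not depend on the observed rankings.

In our construction, ties are broken uniformly at random and the designer sees
only the resulting strict ranking. Our upper bounds hold even if she can see
ties. Equilibrium means Bayesian Nash equilibrium, with mixing allowed and
without symmetry or refinements. We represent a mixed strategy as a function of
ability, a private random seed, and the messages received. Statements about
equilibrium behavior hold almost surely.

Let $\Vbar_K$ be the supremum of expected total effort over all $K$-task
rank-only contests and all of their equilibria. Zero effort guarantees a
nonnegative payoff, so the revelation principle gives $\Vbar_K\leq\Vperf$. The
rank-only regime of \citet{LiuLu2026} is contained in the case $K=1$.

\section{Optimal grading with a bank of tasks}\label{sec:construction}

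Throughout this section, $N\geq3$ and $K\geq6L$. Set
\begin{equation}\label{eq:parameters}
n=\left\lfloor\frac{K}{3L}\right\rfloor\geq2,
\qquad
g=\frac{b}{n+50\rho},
\qquad
\alpha=\frac{n}{n+50\rho}.
\end{equation}
Note that $g/a=\rho/(n+50\rho)<1/50$.

\subsection{Provisional prizes and effort bills}

We first round the benchmark to a grid. The \emph{truthful report} of ability
$t$ is
\[
r(t)=g\min\{\lfloor t/g\rfloor,\,n\}\in\{g,2g,\ldots,ng\}.
\]
Contestant $i$ may report any element of $\Theta_i$, the set of values that
$r(t_i)$ takes with positive probability. A \emph{priority order} is a strict
total order on the pairs $(i,r)$, $r\in\Theta_i$, in which a higher report of a
contestant outranks his lower reports. Given a profile of reports, it
determines a \emph{provisional ranking}. The contestant in position $j$ has
provisional prize $v_j$.

The \emph{price} $\theta_{ik}$ of layer $k$ for contestant $i$ is the least
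element of $\Theta_i$ that outranks the $k$th-highest report of his rivals, or
$\infty$ if there is none. It does not depend on his own report. If he reports
$r$, we say that he \emph{buys} the layers with $\theta_{ik}\leq r$. His
provisional prize is the sum of $d_k$ over these layers, and his \emph{bill} is
$P_i=\sum_{k:\,\theta_{ik}\leq r}d_k\theta_{ik}$. If he receives the
provisional prize and exerts effort equal to the bill, his payoff is
\[
u_i(r,t)=\sum_{k:\,\theta_{ik}\leq r}d_k\left(1-\frac{\theta_{ik}}{t}\right).
\]
A grid point is at most $r(t)$ if and only if it is at most $t$. Hence, for
every profile of rivals' reports,
\begin{equation}\label{eq:dominant}
u_i(r(t),t)\geq\max\{u_i(r,t),0\}
\qquad\text{for all }r\in\Theta_i.
\end{equation}

\begin{lemma}[Rounding]\label{lem:rounding}
There is a priority order under which truthful reports give
$\E[\sum_iP_i]\geq\alpha\Vperf$.
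\end{lemma}

Fix such an order. It remains to collect the bills without measuring effort.

\subsection{Syllabi and the exchange rule}

Contestants $1$, $2$, and $3$ serve as \emph{monitors}, while competing for the
prizes like everyone else. The tasks are divided into three \emph{blocks}. The
\emph{keepers} of block $c\in\{1,2,3\}$ are the two monitors other than $c$.
Each block contains one \emph{pool} of $n$ tasks for each layer. Any remaining
tasks are ignored.

From each pool, the designer secretly draws two distinct tasks uniformly at
random, called the \emph{upper} and \emph{lower test tasks}. For each block she
also draws $\xi_c$ uniformly from $(0,1)$. These draws are independent. The
\emph{standard} of a test task in the layer-$k$ pool of block $c$ is
\[
H=\xi_c\,g\,d_k.
\]
The contest has three dates.
\begin{enumerate}[label=\textbf{Date \arabic*.},start=0,leftmargin=2.2cm]
\item Each contestant privately sends a report in $\Theta_i$.
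\item The designer draws a \emph{state}, independently of everything above, and
sends messages to the monitors as described in Section~\ref{subsec:ladder}.
Each monitor performs the tasks of the two blocks he keeps.
\item The designer announces whether the state is the \emph{examination}. If it
is, she hands out syllabi. All remaining tasks are performed. She then consults
the rankings and assigns the prizes.
\end{enumerate}
The contest has no feedback. An examination is \emph{solo} with probability
$\zeta=5\rho/(n+100\rho)$ and \emph{ordinary} otherwise. Its kind is announced
at date~2.

\para{Ordinary examinations.}
The reports determine the provisional ranking and the prices. Let $x$ be the
provisionally highest monitor. The \emph{upper group} consists of $x$ and
everyone above him, and it works in block $x$. The \emph{lower group} consists
of everyone below $x$. A monitor in the lower group works in the block with his
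own index. Its other members work in the lowest-numbered block other than $x$.
Thus, nobody works in a block that he keeps, and $x$ keeps every block used by
the lower group.

For each layer $k$ that he buys, contestant $i$ receives a \emph{syllabus}.
This is a uniformly random set of $\theta_{ik}/g$ tasks from the layer-$k$ pool
of his working block, conditioned to contain the test task of his group (upper
or lower). He is told his provisional prize and his syllabi. He \emph{complies}
if he exerts $gd_k$ on every task in his layer-$k$ syllabus, for each such $k$,
and exerts no other effort at date~2. His date-2 effort then equals his bill.

A contestant \emph{passes} if he is ranked above his \emph{examiner} on the
test task of each of his syllabi. A contestant without a syllabus passes
automatically. The designer starts from the provisional prizes and processes
the contestants from the bottom of the provisional ranking to the top. Anyone
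who fails exchanges prizes with the current holder of the $N$th prize. The
examiner of the lower group is $x$. The examiner of the upper group is the
lowest-numbered monitor, other than $x$, who does not hold the $N$th prize once
the lower group has been processed.

This \emph{exchange rule} has two immediate properties.
\begin{enumerate}[label=(E\arabic*),leftmargin=1.4cm]
\item A contestant who passes keeps his provisional prize, unless he is
provisionally last, in which case he can only gain.
\item If everyone provisionally above a contestant passes, he receives his
provisional prize if he passes and $v_N=0$ if he fails.
\end{enumerate}

\para{Solo examinations.}
The designer draws a contestant $i$ and a cutoff $\theta\in\{2g,\ldots,ng\}$
uniformly. If $i$'s report is at least $\theta$, he is provisionally first and
buys every layer at price $g$. Otherwise he buys nothing, and he is
provisionally first with probability $1-g/\theta$ and last with the remaining
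probability. The others buy nothing and are ordered by index. Syllabi and
exchanges then follow the rules above. The only purpose of solo examinations is
to make truthful reporting strictly optimal.

\subsection{The ladder of auctions}\label{subsec:ladder}

The examination works if the keepers exert exactly $H$ on each test task. To
bring this about, we start from the \emph{unit auction} between two
contestants, in which the higher effort wins a prize of one. The next result is
essentially due to \citet{AmannLeininger1996}. We prove it in the form that we
need.

\begin{lemma}[Unit auction]\label{lem:auction}
The unit auction between any two contestants has a unique equilibrium, in which
each participant $i$ exerts an effort $\sigma_i(t_i)$. There is $\tau\in[a,b]$
such that, for both participants, $\sigma_i(t_i)<\tau$ almost surely and
\[
\Pr\bigl(\sigma_i(t_i)>y\bigr)\geq\frac{\tau-y}{b}
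\qquad\text{for all }y\in[0,\tau].
\]
\end{lemma}

Let $\tau_c$ be this number for the keepers of block $c$. Define
\[
R=\lceil\rho\rceil,
\qquad
\varepsilon=\frac{5g}{2a},
\qquad
w_m=\varepsilon\,2^{m-R}\quad(m=1,\ldots,R).
\]
The designer draws one of the states in Table~\ref{tab:states}, with
probability proportional to its weight. The state assigns \emph{rungs} to
monitors.

\begin{table}[htbp]
\centering
\small
\caption{The states. Here $c$ is a block, $l$ is a keeper of $c$, and
$1\leq m\leq R$.}
\label{tab:states}
\begin{tabular}{@{}lcl@{}}
\toprule
State & Weight & Rungs\\
\midrule
Examination & $1$ & All three monitors have rung $R+1$\\
Duel $(c,m)$ & $w_m$ & Both keepers of block $c$ have rung $m$\\
Step $(c,l,m)$ & $w_m$ & Keeper $l$ has rung $m+1$; the other keeper has rung $m$\\
\bottomrule
\end{tabular}
\end{table}

A monitor with rung $m\leq R$ is told $m$, the block $c$, its test tasks, and
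$\xi_c$. A monitor with rung $R+1$ is told his rung, together with the test
tasks and the numbers $\xi$ of both blocks he keeps. In a duel or a step on
block $c$, monitor $c$ is told only that he is idle. No other information is
given at date~1.

In a duel or a step on block $c$, the prizes depend on the ranking on a single
test task of that block. The designer selects layer $k$ with probability
$d_k/v_1$, and then its upper or lower test task with equal probability.
\begin{itemize}
\item In step $(c,l,m)$, keeper $l$ receives $v_1$ if he is ranked above the
other keeper, and $v_N$ otherwise. Monitor $c$ receives the other of these two
prizes. The other keeper receives $v_2$.
\item In duel $(c,m)$, the keepers receive $v_1$ and $v_N$, and monitor $c$
receives $v_2$. With probability
\[
\gamma=\frac{2\xi_cg}{p_mR\tau_c},
\qquad\text{where }p_1=\tfrac12\text{ and }p_m=\tfrac25\text{ for }m\geq2,
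\]
the higher-ranked keeper receives $v_1$. Otherwise a fair coin decides. Note
that $\gamma\leq5g/a<1$.
\end{itemize}
The contestants who are not monitors receive the remaining prizes in index
order. This completes the description of the contest.

\begin{lemma}[Equilibrium standards]\label{lem:standards}
Consider any equilibrium, and a test task with standard $H$ in a block $c$ that
has been disclosed to keeper $l$. If $l$ has rung $m\leq R$, his effort on that
task is
\begin{equation}\label{eq:rung}
\frac{(m-1)H}{R}+\frac{H}{R\tau_c}\,\sigma_l(t_l),
\end{equation}
where $\sigma_l$ is his strategy in the unit auction against the other keeper.
If he has rung $R+1$, his effort is exactly $H$.
\end{lemma}

The keepers on the first rung play an auction whose highest effort is $H/R$. A
keeper on the second rung has enough at stake to want to beat the first rung
with certainty, whatever his ability. He therefore starts from $H/R$, and his
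duel with another second-rung keeper adds up to $H/R$ more. The top rung has no
duel, so it stops at $H$. Private abilities matter on every lower rung, but they
do not affect the level at which the next rung starts.

A top-rung monitor believes that he is probably in the examination, where far
more is at stake than in the step that disciplines him. The exchange rule makes
this harmless. The prize of the upper examiner is already final when his effort
is used. The prize of the lower examiner depends only on the tests of the upper
group, and their results are the same whichever monitor examines that group.

\subsection{Implementation of the performance optimum}

Given the standards, a contestant's probability of passing is at most the share
of his bill that he pays.

\begin{lemma}[Syllabus bound]\label{lem:syllabus}
Suppose that a contestant has bill $P>0$ and that his possible examiners exert
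the standard on the test tasks. If he passes with probability $p$, conditional
on his information and efforts, then his date-2 effort is at least $pP$.
Compliance is the unique cheapest way to pass with probability one.
\end{lemma}

We can now state the main result.

\begin{theorem}[Rank-only implementation]\label{thm:main}
Let $N\geq3$ and $K\geq6L$. The contest constructed above assigns every prize,
consults the rankings on at most $3L$ tasks, and has a unique equilibrium
outcome. In every equilibrium, all contestants report truthfully, comply with
their syllabi, and pass. Expected total effort is at least
\begin{equation}\label{eq:main}
\frac{n}{n+100\rho}\,\Vperf
\;\geq\;
\frac{\Vperf}{1+450L\rho/K}.
\end{equation}
In particular, $\Vbar_K\to\Vperf$ as $K\to\infty$.
\end{theorem}

Inequality \eqref{eq:dominant} alone does not give uniqueness. A contestant
might inflate his report to raise his rivals' bills, hoping that they fail and
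he inherits a prize. The proof excludes this by induction down the priority
order. If all higher reports are truthful and are followed by compliance, (E2)
leaves nothing to inherit, and the next report must be truthful as well.

The construction also supplies reserves when exclusion is allowed.

\begin{corollary}[Withholding prizes]\label{cor:withholding}
Suppose that $v_1\geq\cdots\geq v_N\geq0$, that $v_1>0$, and that a contestant
may be left with no prize. Let $\Vperf$ be the performance optimum of that
problem, and let $L$ be the number of distinct positive prize values. If
$N\geq3$ and $K\geq6L$, some $K$-task rank-only contest has a unique equilibrium
outcome whose expected total effort satisfies the bound \eqref{eq:main}.
\end{corollary}

\section{The limits of rank information}\label{sec:limits}

\subsection{How many tasks are needed}

On each task, a ranking can verify a contestant's effort only up to the effort
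of his strongest rival. The following lemma gives two consequences. It applies
to every contest, with or without feedback.

\begin{lemma}[Monitoring bounds]\label{lem:monitoring}
In every equilibrium of a $K$-task rank-only contest, every contestant $i$
satisfies
\begin{equation}\label{eq:quadratic}
\bigl(\E[e_i]\bigr)^2\leq4Kb_iv_1\sum_{j\neq i}\E[e_j]
\end{equation}
and, for every $z>0$ and almost every $t_i$,
\begin{equation}\label{eq:cap}
\E[e_i\mid t_i]\leq v_1\Bigl(Kz+t_i\Pr\bigl(\max_{j\neq i}t_j>z\bigr)\Bigr).
\end{equation}
\end{lemma}

By \eqref{eq:quadratic}, effort from a strong contestant requires effort from
his rivals, who must be compensated with prizes that would be more productive
in his hands. By \eqref{eq:cap}, a contestant who is likely to face only weak
rivals cannot be made to work hard unless there are many tasks.

\begin{theorem}[The price of rank information]\label{thm:limits}
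Fix $N\geq2$ and $[a,b]$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $v_2=\cdots=v_N=0$ and $\rho\geq4$. For every $K$, there are
ability distributions supported in $[a,b]$ for which
\[
\Vperf\geq\left(1+\frac{\rho}{50K}\right)\Vbar_K.
\]
\item Suppose that $\rho\geq4N^2$. There is a common ability distribution on
$[a,b]$ such that, for every prize vector and every $K$,
\[
\frac{\Vbar_K}{\Vperf}\leq\frac{8N(N+1)}{\sqrt\rho}+\frac{16NK}{\rho}.
\]
\end{enumerate}
\end{theorem}

Part (ii) is set in the symmetric environment of \citet{LiuLu2026}. With $K=1$,
it shows that rank-only grading can deliver an arbitrarily small share of
$\Vperf$, even with communication. For a fixed $N\geq3$ and large $\rho$, it
combines with Theorem~\ref{thm:main} to show that order $\rho$ tasks are
necessary and sufficient to guarantee any fixed share in $(0,1)$. Part (i)
gives the exact order of the loss for a single prize.

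\begin{corollary}[Winner-take-all contests]\label{cor:sharp}
Suppose that there is a single positive prize, $N\geq3$, $\rho\geq4$, and
$K\geq6$. Over all ability distributions supported in $[a,b]$,
\[
1+\frac{\rho}{50K}\leq\sup\frac{\Vperf}{\Vbar_K}\leq1+\frac{450\rho}{K}.
\]
The same bounds hold if the designer is restricted to contests with a unique
equilibrium outcome.
\end{corollary}

\subsection{Two contestants}

A third contestant allows the designer to penalize one party to a comparison
without rewarding the other. With only two, a reduction in one contestant's
effort looks the same as an increase in the other's, and it moves their prizes
in opposite directions.

\begin{theorem}[Equal expected costs]\label{thm:two}
Let $N=2$. In every equilibrium of a rank-only contest with no feedback,
\[
\E[e_1/t_1]=\E[e_2/t_2].
\]
Consequently, expected total effort is at most $(b_1+b_2)v_1/2$ for every $K$,
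whereas $\Vperf\geq a_1v_1$.
\end{theorem}

When $b_1/a_1$ is close to one and $b_2/a_1$ is close to zero, such contests
attain at most about half of $\Vperf$. The contest in Theorem~\ref{thm:main}
has no feedback, so its requirement that $N\geq3$ cannot be dropped.

\section{Discussion and conclusion}\label{sec:conclusion}

With three or more contestants and a large bank of tasks, rank information
supports approximately the same effort as performance information, in every
equilibrium. Competition fixes the height of a standard, uncertainty about
what will be examined turns that standard into a large effort requirement, and
a third contestant allows the requirement to be enforced with a fixed set of
prizes. In the limit, the relevant solution to the rank-only problem is
therefore the one that irons virtual ability.

The result identifies what the designer needs in place of a measuring scale.
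She must know the ability distributions, commit to random rules, and
communicate privately. The contestants must not share their messages, since a
keeper who revealed the test tasks would remove the reason to cover a syllabus.
We have not tried to optimize the constants.

Several questions remain. We do not determine $\Vbar_K$ exactly for a fixed
$K$, and we do not know whether the factor $L$ in \eqref{eq:main} is necessary.
Theorem~\ref{thm:two} does not cover two-player contests with feedback.
Finally, our bills depend on rivals' reports. That dependence is costless with
linear effort costs, but not with convex costs or with risk aversion over net
payoffs. Extending the uniqueness result to those preferences would require a
different way of setting the bills.

\appendix
\section{Proofs for grading with a bank of tasks}\label{app:construction}

\subsection{Proof of Lemma~\ref{lem:rounding}}

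\begin{proof}
First, $r(t)\geq\alpha t$ on $[a,b]$. If $r(t)=ng$, then
$r(t)=\alpha b\geq\alpha t$. Otherwise, $r(t)>t-g\geq(1-g/a)t\geq\alpha t$.

For each pair $(i,r)$, independently draw a representative ability $z_{ir}$
from $F_i$ conditional on $r(t_i)=r$. Order the pairs by $\Jbar_i(z_{ir})$.
Break ties between contestants by index, as in Lemma~\ref{lem:benchmark}, and
ties within a contestant in favor of the higher report. This is a priority
order because $\Jbar_i$ is nondecreasing.

For a bounded function $Q$, write $\widehat Q(r)=\E[Q(t_i)\mid r(t_i)=r]$.
Under truthful reporting, the representatives $z_{j,r(t_j)}$ are independent
with distributions $F_j$. Averaged over the draws and the rivals' abilities,
the provisional prize from report $r$ is therefore $\widehat Q_i(r)$. A layer
has price $\theta$ exactly when it is bought by report $\theta$ but not by the
next lower report $\theta^-$. Hence $i$'s expected bill is $\Lambda_i(Q_i)$,
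where
\[
\Lambda_i(Q)=\sum_{\theta\in\Theta_i}\theta\,
\bigl(\widehat Q(\theta)-\widehat Q(\theta^-)\bigr)\Pr\bigl(r(t_i)\geq\theta\bigr)
\]
and $\widehat Q(\theta^-)=0$ when $\theta$ is the lowest report.

Consider a step function $Q(t)=\one\{t\geq y\}$ with $y\in[a_i,b_i]$. Then
$\widehat Q$ is nondecreasing and vanishes below $r(y)$, so
\[
\Lambda_i(Q)\geq r(y)\,\E\bigl[\widehat Q(r(t_i))\bigr]
=r(y)\Pr(t_i\geq y)\geq\alpha y\Pr(t_i\geq y).
\]
For this $Q$, the $i$th term of \eqref{eq:benchmark} equals $y\Pr(t_i\geq y)$.
Both that term and $\Lambda_i$ are linear in $Q$. Moreover, $Q_i$ is almost
everywhere an integral of such step functions against a nonnegative measure.
Thus, $\sum_i\Lambda_i(Q_i)\geq\alpha\Vperf$. Some realization of the priority
order does at least as well as this average.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:auction}}

\begin{proof}
Label the participants $1$ and $2$, and define
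\[
C_i(u)=\int_0^u\frac{\dd s}{F_i^{-1}(1-s)},
\qquad
\overline\omega=\min\{C_1(1),C_2(1)\}.
\]
For $\omega\in[0,\overline\omega]$, let
\[
z_i(\omega)=F_i^{-1}\bigl(1-C_i^{-1}(\omega)\bigr),
\qquad
y(\omega)=\int_\omega^{\overline\omega}z_1(s)z_2(s)\dd s,
\qquad
\tau=y(0).
\]
Each $z_i$ is continuous and strictly decreasing, and $(C_i^{-1})'=z_i$. Set
$\sigma_i(z_i(\omega))=y(\omega)$, and set $\sigma_i(t)=0$ for
$t<z_i(\overline\omega)$.

The distribution function $G_j$ of $\sigma_j(t_j)$ satisfies
$G_j(y(\omega))=1-C_j^{-1}(\omega)$. Its slope at $y(\omega)$ is therefore
$1/z_i(\omega)$, where $i\neq j$. Hence $G_j$ is strictly concave on
$[0,\tau]$, has slope in $[1/b,1/a]$, and satisfies $G_j(\tau)=1$. Its only
possible atom is at zero. By the choice of $\overline\omega$, at least one of
$G_1$ and $G_2$ has no atom, so $\tau\in[a,b]$. The stated bounds on
$\sigma_j(t_j)$ follow.

By the formula for the slope, $\sigma_i(t)$ is the unique maximizer of
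$G_j(e)-e/t$ over $e\geq0$. This function is $i$'s payoff against $\sigma_j$,
except that it overstates the payoff at $e=0$ if $G_j$ has an atom. In that
case $G_i$ has none, so $\sigma_i(t_i)>0$ almost surely. Thus, $\sigma_i$ is the
unique best response to $\sigma_j$, and $(\sigma_1,\sigma_2)$ is an
equilibrium.

For strategies $(e_1,e_2)$ with finite expected efforts, let
\[
Z(e_1,e_2)=\Pr(1\text{ wins})-\E[e_1/t_1]+\E[e_2/t_2].
\]
Up to terms that they do not control, participant $1$ maximizes $Z$ and
participant $2$ minimizes it. If $(e_1,e_2)$ is any equilibrium, then
\[
Z(\sigma_1,e_2)\leq Z(e_1,e_2)\leq Z(e_1,\sigma_2)
\leq Z(\sigma_1,\sigma_2)\leq Z(\sigma_1,e_2).
\]
All of these inequalities bind. Each $e_i$ is therefore a best response to
$\sigma_j$, and so it equals $\sigma_i(t_i)$ almost surely.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:standards}}

\begin{proof}
The contest has no feedback. A keeper can therefore change his date-1 effort on
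one task while keeping all of his other actions, and no message or action of
anyone else changes. Date-1 messages are independent of abilities, seeds, and
reports. Fix a test task in the layer-$k$ pool of block $c$, with standard $H$.

\emph{Step 1: the stakes.}
Consider keeper $l$ with a message for rung $m\leq R$ on block $c$. Three states
are consistent with it: duel $(c,m)$, the step in which the other keeper has
rung $m+1$, and, if $m\geq2$, step $(c,l,m-1)$. Their weights are $w_m$, $w_m$,
and $w_m/2$. The duel thus has conditional probability $p_m$. Winning it on the
fixed task is worth
\[
p_m\cdot\frac{d_k}{2v_1}\cdot\gamma\cdot v_1=\frac{H}{R\tau_c}=:\delta.
\]
When the other keeper has the higher rung, $l$'s prize does not depend on
effort.

For $2\leq m\leq R+1$, let $\pi$ be the conditional probability of step
$(c,l,m-1)$ given $l$'s message. Then $\pi=1/5$ if $m\leq R$, and
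$\pi=\varepsilon/(1+2\varepsilon)$ if $m=R+1$. Since $g/a<1/50$ and
$\varepsilon<1/20$, in both cases $\pi>2g/a$. Beating rung $m-1$ on the fixed
task is therefore worth
\begin{equation}\label{eq:stake}
S=\frac{\pi d_k}{2}>\frac{gd_k}{a}\geq\frac Ha.
\end{equation}

\emph{Step 2: rungs $1,\ldots,R$.}
A keeper with one of these rungs knows that the state is not the examination.
Up to a constant, his payoff from effort $e$ on the fixed task is
\begin{equation}\label{eq:rungpayoff}
S\Pr(e\text{ beats rung }m-1)+\delta\Pr(e\text{ wins the duel})-\frac e{t_l},
\end{equation}
where the first term is absent if $m=1$. In a duel, the keepers have the same
message, and conditional on it their abilities and seeds are independent. For
$m=1$, they play the unit auction scaled by $\delta$, and
Lemma~\ref{lem:auction} gives \eqref{eq:rung}.

Suppose that \eqref{eq:rung} holds for some $m\leq R$, and let $Y$ be the effort
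of a rung-$m$ keeper. Then $Y<mH/R$ almost surely, and
\begin{equation}\label{eq:tail}
\Pr(Y>e)\geq\frac{mH/R-e}{H}
\qquad\text{for all }e\in[0,mH/R].
\end{equation}
For $e<(m-1)H/R$, the left side is one. For larger $e$,
Lemma~\ref{lem:auction} bounds it below by $(mH/R-e)/(\delta b)$, and
$\delta b\leq H$ because $R\tau_c\geq\rho a=b$.

Now let a keeper with rung $m+1$ raise his effort from $e<mH/R$ to $mH/R$. By
\eqref{eq:stake} and \eqref{eq:tail}, his gain against rung $m$ strictly exceeds
$(mH/R-e)/a$, and hence his additional cost. If $m+1\leq R$, his chance of
winning the duel does not fall. Both keepers on rung $m+1$ therefore exert at
least $mH/R$. Above that level the first term of \eqref{eq:rungpayoff} is
constant, so their excess efforts, divided by $\delta$, form an equilibrium of
the unit auction. Lemma~\ref{lem:auction} gives \eqref{eq:rung} for $m+1$.

The same calculations show two further facts. The efforts in \eqref{eq:rung}
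are best responses to one another. And for rung $R+1$, effort $H$ uniquely
maximizes $S\Pr(e\text{ beats rung }R)-e/t_l$. It remains to show that a keeper
with rung $R+1$ cannot affect his own prize in the examination through his
effort on the fixed task.

\emph{Step 3: upper test tasks.}
In an examination, $l$'s effort on an upper test task is used only if he is the
examiner of the upper group. Whether he is that examiner does not depend on
this effort. If he is, he belongs to the lower group, has already been
processed, and does not hold the $N$th prize. No later exchange involves him.
His prize is therefore independent of his effort on the task, and he exerts
$H$.

\emph{Step 4: lower test tasks.}
In an examination, $l$'s effort on a lower test task is used only if $l=x$.
Monitor $x$ is not provisionally last, because two monitors are below him. If
he passes, he keeps his provisional prize. If he fails, he receives the
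provisional prize of the next contestant above him who fails, or $v_N$ if there
is none. His prize thus depends only on the provisional ranking and the test
results of the upper group.

His effort on a lower test task can affect those results only by changing which
keeper of block $x$ examines the upper group. By Step~3, both keepers exert the
same effort $\xi_xgd_k$ on the upper test task of each layer $k$. No member of
the upper group has any information about $\xi_x$, so ties with the examiner
have probability zero. The results are therefore almost surely the same under
either examiner. Hence $l$'s prize is again independent of his effort on the
task, and he exerts $H$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:syllabus}}

\begin{proof}
Let $c$ be contestant $i$'s working block. He does not keep it, so his date-1
message is independent of its test tasks and of $\xi_c$. The reports are sent
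before any message, so they are also independent of these draws. Conditional on
his information, the test task for layer $k$ is therefore uniform on his
syllabus $T_k$, and $\xi_c$ is independent of it and uniform on $(0,1)$. He
beats the examiner on that task with probability
\[
\frac{g}{\theta_{ik}}\sum_{s\in T_k}\min\left\{1,\frac{e_{is}}{gd_k}\right\}
\leq\frac{1}{d_k\theta_{ik}}\sum_{s\in T_k}e_{is}.
\]
This probability is at least $p$ for every layer that he buys. Multiplying by
$d_k\theta_{ik}$ and summing over the disjoint syllabi shows that his effort is
at least $pP$. Finally, $p=1$ if and only if $e_{is}\geq gd_k$ for every
$s\in T_k$ and every layer $k$ that he buys.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Every prize is assigned in every state. A duel or a step uses one ranking, and
an examination uses at most $L$ rankings in each block. Below, a contestant's
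\emph{examination payoff} is his prize in the examination minus the cost of his
date-2 effort.

Fix an equilibrium. By Lemma~\ref{lem:standards}, all examiners exert the
standard. This remains true if a contestant changes his report and his date-2
efforts while keeping his date-1 efforts, because date-1 messages do not depend
on reports. Such a deviation also leaves his prizes in duels and steps
unchanged.

\emph{Step 1: solo examinations.}
In a solo examination of another contestant, $i$ has no syllabus, and his prize
does not depend on his report. Consider his own solo examination, with cutoff
$\theta$ and ability $t$. If his report is at least $\theta$, he is
provisionally first with bill $gv_1$. By (E2), Lemma~\ref{lem:syllabus}, and
$t>g$, compliance is uniquely optimal and yields $v_1(1-g/t)$. A report below
$\theta$ yields at most $v_1(1-g/\theta)$, attained by exerting no effort.

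The former payoff is larger if $t>\theta$ and smaller if $t<\theta$, so the
truthful report is optimal at every cutoff. If $r\neq r(t)$, the cutoff
$\theta=\max\{r,r(t)\}$ belongs to $\{2g,\ldots,ng\}$, and $r$ is strictly worse
there unless $t=\theta$. Thus, for almost every ability, the truthful report is
the unique maximizer of the expected payoff from solo examinations.

\emph{Step 2: induction down the priority order.}
Call a pair $(i,r)$ \emph{sound} if, almost surely on the event that $i$
reports $r$, we have $r=r(t_i)$ and $i$ complies in an ordinary examination.
Suppose that every pair that outranks $(i,r)$ is sound. This is vacuous for the
highest pair.

When $i$ reports $r$, everyone provisionally above him in an ordinary
examination complies and passes, whatever his own date-2 effort. By (E2), he
receives his provisional prize if he passes and zero otherwise. If he passes
with conditional probability $p$, Lemma~\ref{lem:syllabus} bounds his
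examination payoff by
\begin{equation}\label{eq:exambound}
p\,u_i(r,t_i)\leq\max\{u_i(r,t_i),0\}.
\end{equation}

Consider the following deviation. Whenever $i$ would report $r\neq r(t_i)$, he
reports $r(t_i)$ instead, keeps his date-1 efforts, and complies. He then
passes. By (E1), his payoff in an ordinary examination is at least
$u_i(r(t_i),t_i)$, whether or not the others pass. By \eqref{eq:dominant}, this
is at least the bound \eqref{eq:exambound} for every profile of rivals'
reports. By Step~1, he gains strictly in solo examinations. The deviation would
be profitable if it were used with positive probability, so $r=r(t_i)$ almost
surely when he reports $r$.

It follows that, almost surely, every layer he buys has a price strictly below
$t_i$. If he buys at least one layer, then $u_i(r,t_i)>0$. Compliance attains
this payoff, and by \eqref{eq:exambound} and Lemma~\ref{lem:syllabus} it is the
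only action that does. If he buys no layer, zero effort is uniquely optimal.
Hence $(i,r)$ is sound. There are finitely many pairs, so all of them are
sound.

All efforts not determined above or in Lemma~\ref{lem:standards} are known by
the contestant to have no effect on the prizes, and so they are zero. The
equilibrium outcome is therefore unique.

\emph{Step 3: existence.}
Let everyone report truthfully, exert the efforts in
Lemma~\ref{lem:standards}, comply with any syllabi received, and exert no other
effort. Let one contestant $i$ deviate arbitrarily. We claim that, in an
examination, he receives his provisional prize if he passes and zero otherwise.

If $i$ is not a monitor, or if $i=x$, everyone above him is examined by a
monitor who has not deviated. They all pass, and (E2) proves the claim. Suppose
instead that $i$ is a monitor in the lower group. Its other members are
examined by $x$ and pass. If $i$ passes and is not provisionally last, the claim
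follows from (E1). Otherwise he holds the $N$th prize after the lower group has
been processed. He is then not the examiner of the upper group, so that group
passes and he receives zero. This proves the claim.

Since $i$ is never his own examiner, Lemma~\ref{lem:syllabus} applies to him.
His payoff is now the sum of two parts. The first consists of his prizes in
duels and steps, net of date-1 costs. It depends only on his date-1 efforts,
and the prescribed efforts maximize it by Step~2 of the proof of
Lemma~\ref{lem:standards}. The second is his examination payoff, net of any
wasted date-2 effort in other states. It depends only on his report and date-2
efforts. By Step~1, \eqref{eq:dominant}, and \eqref{eq:exambound}, truthful
reporting and compliance maximize it. The profile is an equilibrium.

\emph{Step 4: expected effort.}
The total weight of the states is
$1+9\sum_mw_m\leq1+18\varepsilon=1+45g/a$. An ordinary examination therefore
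has probability at least
\[
\frac{1-\zeta}{1+45g/a}
=\frac{n+95\rho}{n+100\rho}\cdot\frac{n+50\rho}{n+95\rho}
=\frac{n+50\rho}{n+100\rho}.
\]
Conditional on it, expected total effort is at least $\alpha\Vperf$ by
Lemma~\ref{lem:rounding}. The product is $n\Vperf/(n+100\rho)$. Finally,
$\lfloor y\rfloor\geq2y/3$ for $y\geq2$, so $n\geq2K/(9L)$. This gives
\eqref{eq:main}.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:withholding}}

\begin{proof}
Set $v_{N+1}=0$, and let the layers be the indices $k\leq N$ with $d_k>0$. By
\citeauthor{Myerson1981}'s argument, Lemma~\ref{lem:benchmark} holds when
contestants with $\Jbar_i(t_i)<0$ receive no prize. In the proof of
Lemma~\ref{lem:rounding}, call $(i,r)$ eligible if $\Jbar_i(z_{ir})\geq0$, and
give an ineligible report no provisional prize. Let $\theta_{ik}$ be the least
eligible report that outranks the $k$th-highest rival report, with the latter
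requirement omitted for $k=N$. Then \eqref{eq:dominant} and the proof of
Lemma~\ref{lem:rounding} are unchanged.

Modify the contest as follows. A contestant who fails receives nothing, and
there are no exchanges. The upper group is examined by the lowest-numbered
monitor other than $x$. Wherever a duel, a step, or a solo examination awarded
$v_N$, it now awards nothing. In an examination, each contestant then receives
his provisional prize if he passes and zero otherwise, regardless of the
others' results. These are the only properties of the exchange rule used in
the proofs of Lemma~\ref{lem:standards} and Theorem~\ref{thm:main}, so those
proofs apply.
\end{proof}

\section{Proofs for the limits of rank information}\label{app:limits}

\subsection{Proof of Lemma~\ref{lem:monitoring}}

\begin{proof}
Fix $y>0$. Let $A_y$ be the event that, in equilibrium play, some rival of $i$
exerts at least $y$ on some task. Let $i$ deviate by simulating his equilibrium
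strategy but exerting $\min\{e,y\}$ whenever it calls for effort $e$ on a task.
Run the two plays with the same abilities and random draws.

Outside $A_y$, the capped effort compares with each rival's effort exactly as
the original effort does. By induction on dates, the two plays then have the
same rankings, messages, reports, and prizes. On $A_y$, the deviation loses at
most $v_1$ in prize value. Its total effort never exceeds $Ky$. Since it is not
profitable,
\begin{equation}\label{eq:capdeviation}
\E[e_i\mid t_i]\leq Ky+t_iv_1\Pr(A_y\mid t_i)
\end{equation}
for almost every $t_i$. Markov's inequality gives
$\Pr(A_y)\leq\sum_{j\neq i}\E[e_j]/y$. Taking expectations in
\eqref{eq:capdeviation}, using $t_i\leq b_i$, and taking the infimum over $y$
proves \eqref{eq:quadratic}.

Next, almost surely no contestant $j$ exerts more than $t_jv_1$ on any task.
Otherwise, at the first date when he would do so, he could switch to zero effort
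for the rest of the contest. He would save more than $v_1$ and lose at most
$v_1$. For $y>zv_1$, the event $A_y$ therefore implies $\max_{j\neq i}t_j>z$,
and the latter event is independent of $t_i$. Letting $y$ decrease to $zv_1$
along a sequence in \eqref{eq:capdeviation} proves \eqref{eq:cap}.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:limits} and Corollary~\ref{cor:sharp}}

\begin{proof}
Rescale so that $a=1$, $b=\rho$, and $v_1=1$.

\emph{Part (i).}
For small $\eta>0$, let $t_1$ be uniform on $[\rho-\eta,\rho]$, and let all
other abilities be uniform on $[1,1+\eta]$. Offering the prize to contestant
$1$ for effort $\rho-\eta$ shows that $\Vperf\geq\rho-\eta$.

In any rank-only equilibrium, write $X=\E[e_1]$ and $Z=\sum_{j\neq1}\E[e_j]$.
Nonnegative payoffs and Lemma~\ref{lem:monitoring} give
\begin{equation}\label{eq:region}
\frac X\rho+\frac Z{1+\eta}\leq1,
\qquad
X\leq K(1+\eta),
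\qquad
X^2\leq4K\rho Z.
\end{equation}
The sets of nonnegative pairs satisfying \eqref{eq:region} are compact, and they
decrease to the set for $\eta=0$ as $\eta\downarrow0$. Since $3/128>1/50$, it
suffices to show that at $\eta=0$ the total $T=X+Z$ satisfies
\[
\rho\geq\left(1+\frac{3\rho}{128K}\right)T.
\]

If $\rho\geq4K$, then $T\leq K+1\leq2K$, and so
$\rho\geq(\rho/2K)T\geq(1+\rho/4K)T$. If $\rho<4K$ and $T\leq\rho/2$, then
$\rho\geq2T\geq(1+\rho/4K)T$. In the remaining case, $T>\rho/2\geq2$. Since
$Z\leq1$, we have $X\geq T/2$, and therefore
\[
Z\geq\frac{T^2}{16K\rho}\geq\frac{T}{32K}.
\]
The first inequality in \eqref{eq:region} then gives
$\rho-T\geq(\rho-1)Z\geq3\rho T/(128K)$, as required.

\emph{Part (ii).}
Let $p=\rho^{-1/2}\leq1/(2N)$. Choose a continuous positive density on
$[1,\rho]$ with $\Pr(t>2)=p$ and $\Pr(t\geq\rho/2)\geq p/2$.

In a rank-only equilibrium, a type $t\leq2$ exerts expected effort at most $2$,
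because his payoff is nonnegative. By \eqref{eq:cap} with $z=2$, any other type
exerts at most $2K+\rho(N-1)p$. Hence
\[
\Vbar_K\leq N\bigl(2+2Kp+\rho(N-1)p^2\bigr)
=N\left(N+1+\frac{2K}{\sqrt\rho}\right).
\]

With performance information, place abilities $t\geq\rho/2$ in a high grade and
all others in a low grade. Assign prizes assortatively across grades and
uniformly within them. Let $Q_H$ and $Q_L$ be the two interim prizes. Requiring
zero effort in the low grade and $(\rho/2)(Q_H-Q_L)$ in the high grade is
incentive compatible and gives nonnegative utilities.

The high grade yields a weakly better prize against every profile of rivals.
With probability at least $1-(N-1)p\geq1/2$, no rival is in the high grade. In
that event the high grade yields $1$, and the low grade yields the average
prize, which is at most $1-1/N$. Thus, $Q_H-Q_L\geq1/(2N)$, and
\[
\Vperf\geq N\cdot\frac p2\cdot\frac\rho2\cdot\frac1{2N}=\frac{\sqrt\rho}{8}.
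\]
Dividing the two bounds proves part (ii).

Corollary~\ref{cor:sharp} follows from part (i) and from
Theorem~\ref{thm:main} with $L=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

\begin{proof}
Fix an equilibrium and let $C_i=\E[e_i/t_i]$. For $z>0$, consider two unilateral
deviations. In the first, contestant $1$ multiplies each of his equilibrium
efforts by $z$. In the second, contestant $2$ divides each of his by $z$. There
is no feedback, so neither deviation changes the messages, the reports, or the
unscaled efforts.

The two deviations produce the same ranking on every task. They therefore give
contestant $1$ the same expected prize, which we denote by $W(z)$. Contestant
$2$ receives $v_1-W(z)$. Neither deviation is profitable, so
\[
W(z)-zC_1\leq W(1)-C_1,
\qquad
-W(z)-C_2/z\leq-W(1)-C_2.
\]
Adding gives $(z-1)(C_1-C_2/z)\geq0$ for every $z>0$. Letting $z$ approach one
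from each side yields $C_1=C_2$.

Nonnegative payoffs imply $C_1+C_2\leq v_1$. Expected total effort is therefore
at most $b_1C_1+b_2C_2\leq(b_1+b_2)v_1/2$. With performance information, the
designer can offer the first prize to contestant $1$ for effort $a_1v_1$, so
$\Vperf\geq a_1v_1$.
\end{proof}

\end{document}
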